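# Operad actions on enriched Morse complexes and homotopy invariance of the higher Chas–Sullivan products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riegel constructed Chas–Sullivan products in Morse homology with DG coefficients, and Clivio and Riegel refined them to an $A_\infty$-structure. From the unperturbed flow lines of one Morse–Smale pair we build a dg operad over $\mathbb Z$ that lifts every fibrewise operad action to the enriched Morse complex. The operations obey sharp filtration bounds, and the resulting algebra is functorial and homotopy invariant. Gradient-tree $A_\infty$-structures satisfying explicit compatibility conditions are equivalent to ours, so they are homotopy invariant too. We also obtain strictly associative Morse models and, for the free loop space, an extension to an $E_2$-structure.

## 1. Introduction

### Setting

Coefficients are $\mathbb Z$, spaces are k-spaces, fibrations are Hurewicz fibrations, and paths are Moore paths. We write $N$ for normalised singular chains. Cubical chains are mapped to $N$ by the shuffle triangulation, a natural chain equivalence that preserves cross products.

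Let $X$ be a closed connected oriented smooth $n$-manifold with base point $\star$. Fix DG Morse data $\Xi$ in the sense of [BDHO]. They provide:

- a Morse–Smale pair $(f,\xi)$, with $\xi$ standard in Morse charts;
- a map $h:X\to X$, homotopic to the identity, sending all critical points to $\star$;
- fundamental chains $s_{xy}$ on the compact spaces $\mathcal L(x,y)$ of broken flow lines from $x$ to $y$, satisfying

$$\partial s_{xy}=\sum_z(-1)^{|x|-|z|}s_{xz}\times s_{zy}.\tag{1}$$

Put $\bar x=n-|x|$ and $\mathcal L(x,x)=\mathrm{pt}$. Write $y\preceq x$ if $\mathcal L(x,y)\ne\emptyset$. Flow lines are parametrised by the values of $f$, so $m_{xy}=h_*s_{xy}$ is a chain on $\Omega X$.

Let $F\to E\to X$ be a fibration with a transitive lifting function $\Phi$. Its enriched Morse complex is $C(E)=C_*(F)\otimes\mathbb Z\mathrm{Crit}(f)$, with

$$\partial(\alpha\otimes x)=\partial\alpha\otimes x+(-1)^{|\alpha|}\sum_y\alpha\cdot m_{xy}\otimes y.\tag{2}$$

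We give $\alpha\otimes x$ the degree $|\alpha|-\bar x$. The Fibration Theorem [BDHO, Theorem 7.2.1] provides a quasi-isomorphism $\Psi_E:C(E)\to C_{*+n}(E)$.

We also use a variant that needs no lifting function. Let $\Pi_b\to X$ be the fibration of paths starting at $b$. Let $\hat F\simeq F$ be the space of maps $\Pi_\star\to E$ over $X$, on which $\Omega X$ acts by precomposition. Define $M(E)=N(\hat F)\otimes\mathbb Z\mathrm{Crit}(f)$, with the differential (2).

### Previous results

Riegel [R, Theorem A] associates a product $\mathrm{CS}_{DG}$ on $H_*C(E)$ with each fibrewise map $m:E\times_XE\to E$. It is associative or commutative if $m$ is so in homology, and unital if $m$ has a unit section. It is compatible with shriek maps and with the index spectral sequence. Up to sign, $\Psi_E$ identifies it with the Gruher–Salvatore product [GS].

The strongest Morse-theoretic result I know is due to Clivio and Riegel [CR]. For associative $m$, they use perturbed gradient trees to construct an $A_\infty$-structure, after replacing the fibres by equivalent spaces. They state its homotopy invariance as an open question.

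More is known in other models. Fibrewise operad actions pass to the spectrum $E^{-TX}$ [GS, Ro]. Framed $E_2$-structures on loop space chains were constructed by Irie with real de Rham chains [I], and by Brav and Rozenblyum with higher category theory [BR]. Abstract homotopy transfer from such models puts some structure on a Morse complex. It does not by itself give Morse-theoretic formulas, filtration bounds or a comparison with gradient trees.

### New results

Let $\mathcal A$ be a topological operad. A *fibrewise $\mathcal A$-algebra* is a fibration $E\to X$ with an operad action $\mathcal A(k)\times E^{\times_Xk}\to E$ over $X$. The setting of [R] is the free operad on one binary operation, and that of [CR] is the associative operad.

A *cell operad* is a non-negatively graded dg operad freely generated, as a graded operad, by a well-ordered set of operations whose differentials involve only earlier ones. Maps from a cell operad lift along surjective quasi-isomorphisms, by induction on the generators. Every non-negatively graded dg operad receives a surjective quasi-isomorphism from a cell operad. Two algebras are *equivalent* if a zigzag of strict quasi-isomorphisms joins them.

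**Theorem A (existence and locality).** There is an explicit dg operad $\mathcal O_\Xi$, made of chains on the spaces $\prod_i\mathcal L(x_i,y)$, with a surjective quasi-isomorphism $\mathcal O_\Xi\to\mathrm{Com}$. For every $\mathcal A$ and every fibrewise $\mathcal A$-algebra $E$, the following hold.

1. The aritywise tensor product $\mathcal O_\Xi\otimes N\mathcal A\simeq N\mathcal A$ acts on $M(E)$, strictly and naturally in $E$. A point $m\in\mathcal A(2)$ induces $\mathrm{CS}_{DG}$, up to a sign depending only on $n$ and the degrees.
2. If $o\in\mathcal O_\Xi(k)$ has degree $d$, then $(o\otimes\theta)(\alpha_1\otimes x_1,\dots,\alpha_k\otimes x_k)$ involves only critical points $y$ with
$$y\preceq x_i\ \text{ for all }i,\qquad \bar y\ge\bar x_1+\dots+\bar x_k-d.\tag{3}$$
In particular, every sublevel subcomplex of $f$ is an ideal.
3. From $E_2=H^*(X;H_*F)$ on, the index spectral sequence is one of $H_*(\mathcal A)$-algebras. On $E_2$ the operations are cup products followed by the operations on the fibre.
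4. For every map from a cell operad $\mathcal R$ to $\mathcal O_\Xi\otimes N\mathcal A$, the original complex $C(E)$ is an $\mathcal R$-algebra equivalent to $M(E)$. Its operations of degree $d$ satisfy (3).

Thus fibrewise $E_k$-spaces give $E_k$-algebras for $1\le k\le\infty$.

Now fix a cell operad $\mathcal R$ with a map to $N\mathcal A$, and lift this map to $\mathcal O_\Xi\otimes N\mathcal A$. Let $S(X;E)$ be the homotopy limit over $X$ of the chains on the fibres. It is defined in §5 and involves no Morse data.

**Theorem B (uniqueness and invariance).**

1. The complex of dg-natural operations $M(E_1)\otimes\dots\otimes M(E_k)\to M(E_1\times_X\dots\times_XE_k)$ has homology $H^{-*}(X)$. In particular, natural products of degree zero are unique up to natural homotopy and an integer factor.
2. For all choices, $M(E)$ is naturally equivalent to $S(X;E)$ as an $\mathcal R$-algebra.
3. A map $g:Y\to X$ of closed connected oriented manifolds induces a morphism $M(E)\to M(g^*E)$ in the homotopy category of $\mathcal R$-algebras, compatibly with composition. For smooth pointed $g$ it induces $\pm g_!$. It is an equivalence if $g$ is a homotopy equivalence.
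4. For associative $E$, the $A_\infty$-algebra of every tree model (Definition 6.1) is equivalent to the dg algebra $S(X;E)$. For the free loop space $E=LX$, it therefore depends only on the homotopy type of $X$.

**Theorem C (strict models and $E_2$).**

1. Let $L$ be a non-symmetric topological operad with space of colours $X$, whose colour maps $L_k\to X$ are fibrations. There is a dg operad $\mathcal K$ of Morse complexes with $H_*\mathcal K(k)\cong H_{*+n}(L_k)$. Up to sign, its compositions induce intersection in $X$ followed by composition in $L$.
2. The $A_\infty$-structures on $M(LX)$ and $C(LX)$ extend, with the same operations $m_k$, to actions of an integral chain model of the little discs operad.

Part 1 gives strictly associative and unital Morse models of the loop product and of the path product of [R2].

We can also remove the section from Riegel's unit criterion.

**Corollary D.** If $\mathrm{CS}_{DG}$ is associative and $(H_*(F),m_*)$ has a two-sided unit, then $\mathrm{CS}_{DG}$ has a unit.

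**Scope.** Theorem B(4) answers the question of [CR] under the compatibility conditions of Definition 6.1, whose relation to [CR] is explained in §6. I do not construct a BV operator, and I do not compare the $E_2$-structure with those of [I, BR].

**Methods.** We adapt the Eilenberg–Zilber operad [HS] to the Barraud–Cornea complex [BC]. Twisted operads indexed by critical points appear in [CR], and modules over the flow category in [F]. The transfer argument follows [BM]. Section 7 combines Irie's marked loops with the co-Hochschild construction of Lowen and Van den Bergh [LV].

## 2. Twisted complexes and resolutions

Consider a simplicially enriched category with finite products and terminal object $\mathbf 1$. Put $[A,B]=N\,\mathrm{Map}(A,B)$. The shuffle map is associative and symmetric, so this is a symmetric monoidal dg category, with $\otimes$ the product.

A *twisted complex* [BK] is a formal sum $P=\bigoplus_aA_a[p_a]$, with $p_a\ge0$, together with an endomorphism $q$ of degree $-1$ such that $dq+q^2=0$. Our conventions are as follows.

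- Morphisms are matrices: $[P,P']=\prod_a\bigoplus_b[A_a,A'_b]$. Composition is matrix multiplication.
- A $j$-chain in the $(a,b)$ entry has degree $j+p'_b-p_a$, and $d$ acts on it as $(-1)^{p'_b}\partial$.
- The differential is $D\phi=d\phi+q'\phi-(-1)^{|\phi|}\phi q$.

Since $j\ge0$, a morphism of degree $r$ raises shifts by at most $r$. Twisted complexes form a symmetric monoidal dg category. Covariant dg functors and their natural transformations extend to twisted complexes entry by entry. In chain-level formulas, $\pm$ is the Koszul sign.

Fix a class of *test objects*. A degree-zero cycle $K\to K'$ is a *local equivalence* if $[B,K]\to[B,K']$ is a quasi-isomorphism for every test object $B$. A *resolution* is a twisted complex $P$ of test objects with a local equivalence $\epsilon:P\to\mathbf 1$.

**Lemma 2.1.**

(a) Tensor products of local equivalences are local equivalences.

(b) If $P$ consists of test objects, then $[P,-]$ takes local equivalences to quasi-isomorphisms.

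(c) For resolutions $P,Q$ there is a degree-zero cycle $\phi:P\to Q$ with $\epsilon\phi=\epsilon$. It is unique up to homotopy and is a homotopy equivalence.

*Proof.* (a) Filter by shifts. The Eilenberg–Zilber theorem then shows that $[B,K]\otimes[B,K']\to[B,K\otimes K']$ is a quasi-isomorphism. These are complexes of free abelian groups, so tensor products preserve quasi-isomorphisms.

(b) The complex $[P,K]$ is the limit of the tower of surjections $[P_{\le p},K]$. The successive kernels are products of shifts of complexes $[A_a,K]$. Apply the five lemma and the Milnor sequence.

(c) The complex $[P,\mathbf 1]$ vanishes in positive degrees, and $[P,Q]\to[P,\mathbf 1]$ is a quasi-isomorphism by (b). This gives existence and uniqueness. By uniqueness, the corresponding map $Q\to P$ is a homotopy inverse. ∎

For a resolution $P$, let $\mathcal N_P(k)=[P,P^{\otimes k}]$, $k\ge0$, be its coendomorphism operad. By the lemma, composition with $\epsilon^{\otimes k}$ is a quasi-isomorphism

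$$\mathcal N_P(k)\xrightarrow{\ \simeq\ }[P,\mathbf 1].\tag{4}$$

Let $\mathcal O_P=\tau_{\ge0}\mathcal N_P$ be the suboperad of degree-zero cycles and elements of positive degree. For all resolutions below, $H_0[P,\mathbf 1]=\mathbb Z\epsilon$. The equation $\epsilon^{\otimes k}o=\mathrm{aug}(o)\,\epsilon$ then defines an operad map $\mathrm{aug}:\mathcal O_P\to\mathrm{Com}$. By (4), it is a surjective quasi-isomorphism.

If an object $E$ is an $\mathcal A$-algebra, then $\mathcal O_P\otimes N\mathcal A$ acts on $[P,E]$ by convolution:

$$(o\otimes\theta)(a_1,\dots,a_k)=\pm\,\theta\circ(a_1\otimes\dots\otimes a_k)\circ o.\tag{5}$$

### Spaces over $X$

Our main category is that of spaces over $X$. A $p$-simplex of $\mathrm{Map}_X(A,B)$ is a map $A\times\Delta^p\to B$ over $X$. The test objects are the contractible spaces over $X$. We use two standard facts.

**(F1)** If $E$ is a fibration and $B$ is contractible, evaluation at a point of $B$ is a weak equivalence from $\mathrm{Map}_X(B,E)$ to the corresponding fibre. This holds because $E$ is fibre homotopically trivial over $B$.

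**(F2)** For a fibration $Y\to V$ over any space, $\operatorname{hocolim}_\sigma\sigma^*Y\to Y$ is a weak equivalence. Here $\sigma$ runs over the category of singular simplices of $V$ [GJ, §IV.5].

By (F1), a map between twisted complexes of fibrations is a local equivalence exactly when it is a quasi-isomorphism on the chains of every fibre. It is then a quasi-isomorphism over every simplex, so (F2) gives the following, over any base.

**(F3)** A local equivalence $K\to K'$ between twisted complexes of fibrations induces a quasi-isomorphism $N(K)\to N(K')$ on chains of total spaces.

## 3. The flow-line operad

Let $\mathbb F$ be the flow category with finite products freely added. Its objects are finite tuples of critical points, and

$$\mathrm{Map}\big((y_j),(x_i)\big)=\prod_i\coprod_j\mathrm{Sing}\,\mathcal L(x_i,y_j).$$

Composition is concatenation of flow lines. The test objects are the single critical points. Define

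$$P_\Xi=\bigoplus_xx[\bar x],\qquad q_{xy}=-(-1)^{\bar x}s_{xy}\in[y,x]\quad(y\prec x).$$

The equation $dq+q^2=0$ is exactly (1).

There is a product-preserving functor from $\mathbb F$ to spaces over $X$. It sends $x$ to $\Pi_{h(x)}$, and a flow line $\lambda$ to the map $\gamma\mapsto h(\lambda)\#\gamma$. From now on $P$ is the image of $P_\Xi$, and $P^{\mathrm{id}}$ is the image obtained when $h$ is replaced by the identity.

Substituting $q$ into the formula for $D$ gives (2). Hence

$$[P,E]=M(E).$$

In particular $[P,\mathbf 1]=[P_\Xi,\mathbf 1]$ is the ordinary Morse complex, with homology $H_{*+n}(X)\cong H^{-*}(X)$. Let $\epsilon=\sum_{\bar x=0}\epsilon_xx$ be its fundamental cycle, so $\epsilon_x=\pm1$.

**Proposition 3.1.** With this augmentation, $P_\Xi$, $P$ and $P^{\mathrm{id}}$ are resolutions.

*Proof.* We use the compactified stable manifolds

$$W_y=\bigsqcup_{x\succeq y}W^s(x)\times\mathcal L(x,y).$$

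By [L, Q], applied to $-f$, each $W_y$ is a closed disc of dimension $\bar y$ with interior $W^s(y)$. The concatenations $W_x\times\mathcal L(x,y)\to W_y$ are continuous. The starting-point maps $W_y\to X$ are the characteristic maps of a CW structure.

*Step 1.* We construct relative fundamental chains $t_y$ of $W_y$ with

$$\partial t_y=\sum_{x\succ y}t_x\times q_{xy}.\tag{6}$$

For $\bar y=0$, take $t_y=\epsilon_y$. Inductively, the right side of (6) is a cycle in $\partial W_y$, since its boundary is an entry of $t(q^2+dq)=0$.

If $\bar y=1$, this cycle has coefficient $\pm1$ at each endpoint of $W_y$. The two coefficients sum to zero because $\epsilon$ is a cycle.

If $\bar y\ge2$, take a point in a non-empty open face $W^s(x)\times\mathrm{int}\,\mathcal L(x,y)$. Only the summand indexed by $x$ meets that point, and its local degree there is $\pm1$. So the cycle is a fundamental cycle of the connected sphere $\partial W_y$.

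In both cases, any chain in the disc that bounds this cycle can serve as $t_y$.

*Step 2.* We must show that $[y,P_\Xi]$, and the fibre complex of $P$ over a point $b$, have the homology of a point. Each has the form $\bigoplus_xN(G_x)[\bar x]$. In each case we define a weakly contractible space $Y$ over $X$ and maps $W_x\times G_x\to Y$.

- For $[y,P_\Xi]$ we have $G_x=\mathcal L(x,y)$. Take $Y=W_y$, with the concatenation maps.
- For $P$, the space $G_x$ consists of the paths from $h(x)$ to $b$. Let $Y$ be the space of pairs $(z,\gamma)$, with $z\in X$ and $\gamma$ a path from $h(z)$ to $b$. This is the homotopy fibre of $h$. Send $(w,\gamma)$ to $(w(0),h(w)\#\gamma)$.

By (6), $c\mapsto t_x\times c$ is a chain map $\bigoplus_xN(G_x)[\bar x]\to N(Y)$, and it preserves augmentations. Filter the source by $\bar x$. Filter $Y$ by the preimages $Y^p$ of the stable skeleta of $X$. On graded pieces, our map is the cross product with $t_x$ followed by

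$$\coprod_{\bar x=p}(W_x,\partial W_x)\times G_x\longrightarrow(Y^p,Y^{p-1}).$$

In the first case, this is a relative homeomorphism of compact Hausdorff pairs whose source is an NDR pair. In the second, it is a fibre homotopy trivialisation of the fibration $Y\to X$ over the characteristic maps of the $p$-cells. Either way it is a homology isomorphism, so our chain map is a quasi-isomorphism. The proof for $P^{\mathrm{id}}$ is the same as for $P$. ∎

**Remark 3.2.** Any other parametrisation of flow lines compatible with concatenation also gives a resolution. Interpolating linearly between the two time coordinates defines a functor $x\mapsto[0,1]\times\Pi_{h(x)}$, and the two end inclusions are local equivalences.

Define $\mathcal O_\Xi=\mathcal O_{P_\Xi}$. It is the truncation of the twisted sum

$$\mathcal N_{P_\Xi}(k)=\bigoplus_{x_1,\dots,x_k,y}N\Big(\prod_i\mathcal L(x_i,y)\Big)\Big[\sum_i\bar x_i-\bar y\Big].\tag{7}$$

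It maps to $\mathcal O_P$ over $\mathrm{Com}$, so (5) gives the action in Theorem A(1). Concretely, one transports the $i$-th input along $\mathcal L(x_i,y)$ and then applies $\theta$.

A summand of (7) vanishes unless $y\preceq x_i$ for all $i$. Its elements have degree at least $\sum\bar x_i-\bar y$. This proves **Theorem A(2)**.

The functor $M$ is represented by $P$, a finite twisted complex of fibrations. By the dg Yoneda lemma, the complex of natural operations in **Theorem B(1)** is $\mathcal N_P(k)$. Its homology is given by (4).

## 4. The binary operation

The map $j:F\to\hat F$, $j(e)=\Phi(e,-)$, is $\Omega X$-equivariant by transitivity. It is a weak equivalence by (F1). It therefore induces a quasi-isomorphism $\iota:C(E)\to M(E)$.

The map $\Psi_E$ is given by $\alpha\otimes x\mapsto\Phi_*(\alpha\times m_x)$, for chains $m_x$ of degree $|x|$ on $\Pi_\star$ with $\partial m_x=\sum_ym_{xy}m_y$ (see [R, §2.3]). This equation says that $u=(m_x)$ is an $n$-cycle in $N(P)$. Put

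$$\Psi(a)=a_*u\qquad(a\in[P,E]).$$

Then $\Psi\iota=\Psi_E$, and $\epsilon_*u$ represents $[X]$. Every fibration is fibre homotopy equivalent to one with a transitive lifting function, so $\Psi$ is a quasi-isomorphism for every fibration.

Let $U$ be a tubular neighbourhood of the diagonal $\Delta\subset X^2$, with Thom cocycle $\tau$. For fibrations $A,B$, the intersection product $\bullet:H_*(A)\otimes H_*(B)\to H_{*-n}(A\times_XB)$ is the composite of:

1. the cross product, followed by passage to chains relative to the part over $X^2\setminus\Delta$;
2. the inverse of excision to the part over $U$;
3. the cap product with the pullback of $\tau$;
4. the inverse of the map induced by $A\times_XB\subset(A\times B)|_U$.

Up to sign, the Gruher–Salvatore product is $m_*(a\bullet b)$.

Each step is a dg-natural transformation in $(A,B)$, or the inverse of a dg-natural quasi-isomorphism. For step 3 this is the identity

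$$(c\times e)\cap\mathrm{pr}_2^*\tau=\pm\,c\times(e\cap\tau),$$

which holds on normalised chains because the shuffle map is a coalgebra map. Hence $\bullet$ extends to twisted complexes of fibrations, and is natural up to Koszul signs. Moreover $c\bullet[X]=\pm c$, since the slant product $\tau/[X]$ is $\pm1$.

**Lemma 4.1.** Let $A,B$ be fibrations, let $\tilde c\in H_*N(A\otimes P)$, and put $c=(1\otimes\epsilon)_*\tilde c$. For every cycle $b\in[P,B]$,

$$c\bullet\Psi(b)=\pm(1\otimes b)_*\tilde c .$$

The sign depends only on $n$ and the degrees.

*Proof.* We have $(1\otimes\epsilon)_*(c\bullet u)=c\bullet[X]=\pm c$. The map $(1\otimes\epsilon)_*$ is an isomorphism by Lemma 2.1(a) and (F3). Thus $c\bullet u=\pm\tilde c$. Now apply $(1\otimes b)_*$. ∎

Let $\delta\in\mathcal O_P(2)$ have augmentation $1$, and let $a,b\in M(E)$ be cycles. Take $\tilde c=((a\otimes1)\delta)_*u$. By Lemma 2.1(c), $(1\otimes\epsilon)\delta$ is homotopic to the identity, so $c=\Psi(a)$. The lemma gives

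$$\Psi\big(m(a\otimes b)\delta\big)=\pm\,m_*(\Psi a\bullet\Psi b).$$

Together with Riegel's identification of $\mathrm{CS}_{DG}$ with the Gruher–Salvatore product, this completes **Theorem A(1)**.

## 5. Comparison and invariance

### 5.1 Spans

Let $A\to B$ be a homotopy equivalence in a dg category, with mapping path object $Z$. The projections $p_A:Z\to A$ and $p_B:Z\to B$ are homotopy equivalences, and $(p_A,p_B)$ has a graded section.

Let $H(V_1,\dots,V_k;V)$ be a dg functor to complexes, contravariant in the $V_i$ and covariant in $V$. Abbreviate $H(V,\dots,V;V')$ to $H(V;V')$. Let $\mathcal D$ be the complex of triples $(\theta_A,\theta_Z,\theta_B)$, with $\theta_V\in H(V;V)$, such that

$$p_V\theta_Z=\theta_V(p_V,\dots,p_V)\qquad(V=A,B).$$

**Lemma 5.1.** The map $\mathcal D\to H(A;A)\oplus H(B;B)$ is surjective, and both components are quasi-isomorphisms.

*Proof.* The complex $\mathcal D$ is the pullback of the surjection

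$$H(Z;Z)\to H(Z;A)\oplus H(Z;B)$$

along the quasi-isomorphism from $H(A;A)\oplus H(B;B)$. This proves surjectivity, and shows that $\mathcal D\to H(Z;Z)$ is a quasi-isomorphism. The maps $H(Z;Z)\to H(Z;V)\leftarrow H(V;V)$ are quasi-isomorphisms. Hence so is $\mathcal D\to H(V;V)$. ∎

In the applications below, the complexes $\mathcal D$ for varying $k$ form an operad under componentwise composition.

**Proposition 5.2.** Let $Q,Q'$ be resolutions over $X$. Choose any lifts of $\mathcal R\to N\mathcal A$ to $\mathcal O_Q\otimes N\mathcal A$ and to $\mathcal O_{Q'}\otimes N\mathcal A$. Then the $\mathcal R$-algebras $[Q,E]$ and $[Q',E]$ are equivalent, naturally in $E$.

*Proof.* Let $Z$ be the mapping cylinder of the equivalence in Lemma 2.1(c). It is a resolution whose augmentation restricts to those of $Q$ and $Q'$.

Apply Lemma 5.1 in the opposite category, with $H=[V,V_1\otimes\dots\otimes V_k]$. We obtain an operad map

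$$\tau_{\ge0}\mathcal D\to\mathcal O_Q\times_{\mathrm{Com}}\mathcal O_{Q'}.$$

It is a quasi-isomorphism, since both sides map quasi-isomorphically to $\mathcal O_Q$. It is surjective in positive degrees and on $H_0$, so it is surjective.

Tensoring with the free complexes $N\mathcal A(k)$ preserves these properties and the fibre product. The two given maps therefore lift together to $\tau_{\ge0}\mathcal D\otimes N\mathcal A$. With this lift, the restrictions

$$[Q,E]\leftarrow[Z,E]\to[Q',E]$$

are strict quasi-isomorphisms of $\mathcal R$-algebras. ∎

### 5.2 The singular model

Regard each singular simplex $\sigma$ as a space over $X$. The nerve of the category of singular simplices gives a twisted complex

$$Q^0=\bigoplus_{\sigma_0\to\dots\to\sigma_p}\sigma_0[p],\qquad q=\sum_i(-1)^id_i.$$

Define $Q$ in the same way, with each $\sigma_0$ replaced by its mapping path fibration. Applying (F2) to the fibration of paths ending at a given point shows that $Q$ is a resolution. Put

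$$S(X;E)=[Q^0,E]=\prod_{\sigma_0\to\dots\to\sigma_p}N\big(\text{sections of }\sigma_0^*E\big)[-p].$$

This is the Bousfield–Kan homotopy limit. By (F1) and the tower argument of Lemma 2.1(b), restriction $[Q,E]\to S(X;E)$ is a quasi-isomorphism.

Let $\mathcal Z(k)$ be the truncation $\tau_{\ge0}$ of the complex of natural transformations from unnormalised simplicial chains to their $k$-th tensor power. By acyclic models, $\mathcal Z\to\mathrm{Com}$ is a surjective quasi-isomorphism (cf. [HS]). In each simplicial degree, an element of $\mathcal Z(k)$ is a finite combination of $k$-tuples of simplicial operators. So $\mathcal Z$ coacts compatibly on $Q^0$ and $Q$.

Fix one lift $\mathcal R\to\mathcal Z\otimes N\mathcal A$, the same for all $X$. It makes $S(X;E)$ an $\mathcal R$-algebra. In the associative case we take the Alexander–Whitney diagonal, and $S(X;E)$ is then a dg algebra. Proposition 5.2, applied to $P$ and $Q$, proves **Theorem B(2)**.

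A map $g:Y\to X$ induces a strict morphism $g^*:S(X;E)\to S(Y;g^*E)$, functorially in $g$. The filtration of $S(X;E)$ by $p$ is complete and exhaustive, with $E_2=H^*(X;H_*F)$. By the Eilenberg–Moore comparison theorem, $g^*$ is a quasi-isomorphism when $g$ is a homotopy equivalence. For the same reason, $S(X;-)$ takes fibrewise weak equivalences to quasi-isomorphisms.

In particular, a homotopy equivalence $g$ gives quasi-isomorphisms of dg algebras

$$S(X;LX)\to S(Y;g^*LX)\leftarrow S(Y;LY).\tag{8}$$

### 5.3 Shriek maps

To finish **Theorem B(3)**, we identify $g^*$ with $\pm g_!$. Let $g_\#$ be the functor that regards a space over $Y$ as a space over $X$, so that $[g_\#K,E]=[K,g^*E]$. On homology, our map is precomposition with

$$g_\#P_Y\to g_\#Q_Y\to Q_X\to P_X.$$

This is a degree-zero cycle that preserves $\epsilon$.

The shriek map of [BDHO, §10.4] has the form $\alpha\otimes x\mapsto\sum_y\alpha\cdot\nu_{xy}\otimes y$, for chains $\nu_{xy}$ on $\Omega X$ that do not depend on $E$. They satisfy

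$$\partial\nu_{xy}=\sum_zm^X_{xz}\nu_{zy}-\sum_w(-1)^{\bar x-\bar w}\nu_{xw}\,g_*m^Y_{wy}.$$

Let $P'$ be obtained from $P_Y$ by using paths in $X$ and the cocycle $g_*m^Y$. The equation says that $\nu$ is a degree-zero cycle $P'\to P_X$. Under $\iota$, the map $g_!$ is precomposition with $g_\#P_Y\to P'\to P_X$.

For $E=X$, the map $g_!$ is the classical one and sends $[X]$ to $\pm[Y]$. So this second cycle sends $\epsilon$ to $\pm\epsilon$. By Lemma 2.1(b), $[g_\#P_Y,P_X]\to[g_\#P_Y,\mathbf 1]$ is a quasi-isomorphism. The two cycles therefore agree up to sign and homotopy. ∎

### 5.4 The spectral sequence and the unit

*Proof of Theorem A(3).* Filter $M(E)$ by $\bar x\ge p$. By (3), degree-zero elements of $\mathcal O_\Xi$ give filtered multilinear maps. Two such elements with the same augmentation differ by the boundary of an element of degree one, which lowers the filtration by at most one. They therefore induce the same operations on $E_r$ for $r\ge2$. Homologous cycles of $N\mathcal A$ already induce the same operations on $E_1$. Hence $H_*(\mathcal A)$ acts on each $E_r$, $r\ge2$, and $d_r$ is a derivation.

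The equivalence $\phi:P\to Q$ and its inverse have degree zero, so they induce filtered maps. By (4) for $P$ and Lemma 2.1, $\phi$ intertwines diagonals of augmentation $1$ up to homotopy. All these homotopies have degree one, so they lower the filtration by at most one. Thus $\phi$ identifies $E_2$ and its operations with those of $S(X;E)$. There the iterated Alexander–Whitney diagonal gives the cup product. ∎

*Proof of Corollary D.* Monodromy acts on $H_*(F)$ by multiplicative automorphisms, so it fixes the unit. This gives a unit $1$ of $E_2$. Inductively, $d_r1=d_r(1\cdot1)=2d_r1$, so $d_r1=0$ and $1$ is a unit of $E_{r+1}$.

The filtration is finite, so $1$ is represented by a homology class $e$. Left and right multiplication by $e$ induce the identity on $E_\infty$, and are therefore bijective. Choose $v$ with $ev=e$. Then $e(va)=ea$, so $va=a$ for all $a$. A right unit exists by symmetry, and it equals $v$. ∎

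### 5.5 The original complex

*Proof of Theorem A(4).* Work in the dg category of complexes $V=\bigoplus_xV_x$ whose differentials and morphisms send the $x$-summand into the summands with $y\preceq x$.

The map $\iota$ is diagonal, and each block is a chain homotopy equivalence. So the diagonal part of the differential of its cone has a diagonal contraction $h_0$. Then $dh_0+h_0d=1+\nu$, where $\nu$ is nilpotent and commutes with $d$. Thus $h_0(1+\nu)^{-1}$ contracts the cone, and $\iota$ is a homotopy equivalence in this category.

Let $H_d$ be the complex of multilinear maps, of any degree, that satisfy (3) with the parameter $d$. It is a dg functor, and $H_d\circ_iH_{d'}\subset H_{d+d'}$. Lemma 5.1 gives complexes $\mathcal D_d$ with surjective quasi-isomorphisms $\mathcal D_d\to H_d(M(E);M(E))$.

We lift the action of $\mathcal R$ one generator at a time. A generator $r$ of degree $d$ acts on $M(E)$ by an element of $H_d$. By induction, $\partial r$ has been lifted to a cycle in $\mathcal D_{d-1}\subset\mathcal D_d$. So $r$ has a compatible lift to $\mathcal D_d$.

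We obtain strict quasi-isomorphisms of $\mathcal R$-algebras $C(E)\leftarrow Z\to M(E)$, and all three actions satisfy (3). ∎

## 6. Gradient trees

Let $E$ have an associative fibrewise product and a transitive lifting function $\Phi$. Let $\mathrm{Path}(x_1,\dots,x_k;y)$ be the space of $k$-tuples of paths from the $x_i$ to $y$. Under concatenation, these spaces form a non-symmetric operad coloured by the critical points.

Call $\Phi$ *multiplicative* if every $\Phi(-,\gamma)$ preserves products. In that case $\mathrm{Path}$ acts on the fibres $F_x$ by

$$(\gamma_1,\dots,\gamma_k)\cdot(e_1,\dots,e_k)=\Phi(e_1,\gamma_1)\cdots\Phi(e_k,\gamma_k).\tag{9}$$

In general, (9) is an action only up to homotopy.

**Definition 6.1.** A *tree model* consists of the following data.

(a) A coloured topological operad $\mathcal T$ whose unary part is the flow category, and an operad map $\mathcal T\to\mathrm{Path}$ that parametrises the flow lines in arity one.

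(b) A map from the non-symmetric $A_\infty$-operad to the dg operad obtained from (7) by replacing $\prod_i\mathcal L(x_i,y)$ with $\mathcal T(x_1,\dots,x_k;y)$. The Morse complex $\bigoplus_xN(G_x)[-\bar x]$ of every $\mathcal T$-algebra $G$ is then an $A_\infty$-algebra. For $G_x=\mathrm{pt}$, the operation $m_2$ must induce the intersection product up to sign.

(c) A functor $(E,\Phi)\mapsto\tilde F$ to $\mathcal T$-algebras, defined on maps that preserve products and lifting functions. It must preserve fibrewise weak equivalences. When $\Phi$ is multiplicative, $\tilde F$ must be weakly equivalent to the algebra (9).

The $A_\infty$-algebra of the model is the Morse complex of $\tilde F$.

This abstracts the construction described in [CR, §§1.1–1.2]. There $\mathcal T$ consists of Abouzaid's perturbed gradient trees, the map in (b) is given by fundamental chains, and $\tilde F$ rectifies a coherent version of (9).

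The choice $\tilde F_x=\mathrm{Map}_X(\Pi_x,E)$ always satisfies (c). So does the functorial Boardman–Vogt rectification when the coherence homotopies slide multiplications along the paths, as in [R, §5.2]. Indeed, such homotopies are natural in $(E,\Phi)$ and are constant when $\Phi$ is multiplicative. I have not checked (a) and (c) against the explicit formulas in the later sections of [CR]. The application to the particular choices made there is subject to these two conditions.

**Lemma 6.2.** There are fibrewise weak equivalences $E\leftarrow E''\to E'$, preserving products and transitive lifting functions, such that the lifting function of $E'$ is multiplicative.

*Proof.* Let $E'$ be the fibrewise mapping space with fibres $E'_b=\mathrm{Map}_X(\Pi_b,E)$. Give it the pointwise product and the lifting function $\Phi'(s,\gamma)=s(\gamma\#-)$. This is transitive and multiplicative.

Let $E''_b$ consist of the triples $(s,\omega,T)$ with $s\in E'_b$, $T\ge0$ and $\omega:[0,\infty)\to E_b$. We require that $\omega$ be constant after time $T$, and that $\omega(0)$ be the value of $s$ on the path of length zero. The product

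$$(s,\omega,T)(s',\omega',T')=(ss',\omega\omega',\max(T,T')),$$

with $\omega\omega'$ taken pointwise, is associative.

For a path $\gamma$ of length $\ell$, put $\Phi''((s,\omega,T),\gamma)=(\Phi'(s,\gamma),\omega^\gamma,T+\ell)$, where

$$\omega^\gamma(t)=\begin{cases}\Phi\big(s(\gamma|_{[0,\ell-t]}),\gamma|_{[\ell-t,\ell]}\big),&t\le\ell,\\ \Phi(\omega(t-\ell),\gamma),&t\ge\ell.\end{cases}$$

Let $\gamma'$ be a second path, of length $\ell'$. Transitivity of $\Phi$ gives $(\omega^\gamma)^{\gamma'}=\omega^{\gamma\#\gamma'}$ on each of the intervals $[0,\ell']$, $[\ell',\ell+\ell']$ and $[\ell+\ell',\infty)$. So $\Phi''$ is transitive. Since they have lifting functions, $E'$ and $E''$ are fibrations.

The projections to $s$ and to $\omega(T)$ preserve products and lifting functions. The fibre $E''_b$ is the Moore mapping path space of the evaluation $E'_b\to E_b$, which is a weak equivalence by (F1). So both projections are fibrewise weak equivalences. ∎

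*Proof of Theorem B(4).* By (c), Lemma 6.2 and the invariance of $S(X;-)$, we may assume that $\Phi$ is multiplicative and that $\tilde F$ is the algebra (9).

Concatenation maps $\mathrm{Path}(x_1,\dots,x_k;y)$ to $\mathrm{Map}_X(\Pi_y,\Pi_{x_1}\times_X\dots\times_X\Pi_{x_k})$. So (a) and (b) give an operad map $A_\infty\to\mathcal N_{P^{\mathrm{id}}}$. Here $P^{\mathrm{id}}$ is a resolution by Proposition 3.1 and Remark 3.2. The map lands in $\mathcal O_{P^{\mathrm{id}}}$ because $A_\infty$ is non-negatively graded.

Since $m_2(\epsilon,\epsilon)=\pm\epsilon$, the augmentation of $m_2$ is $\pm1$. The isomorphism $a\mapsto-a$ replaces $m_k$ by $(-1)^{k-1}m_k$, so we may assume that the augmentation is $1$. The higher $m_k$ have positive degree, hence augmentation zero. We thus have a lift of the kind considered in Proposition 5.2, and $[P^{\mathrm{id}},E]$ is equivalent to $S(X;E)$.

Because $\Phi$ is multiplicative, the weak equivalences $j:F_x\to\mathrm{Map}_X(\Pi_x,E)$ form a map of $\mathrm{Path}$-algebras. They induce a strict $A_\infty$-quasi-isomorphism from the Morse complex of (9) to $[P^{\mathrm{id}},E]$. Homotopy invariance for $LX$ now follows from (8). ∎

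## 7. Strict models and the $E_2$-structure

### Proof of Theorem C(1)

Write $e_0:L_k\to X$ for the output colour and $e_1,\dots,e_k$ for the input colours. For spaces $A_i$ over $X$, put

$$L_k(A_1,\dots,A_k)=L_k\times_{X^k}(A_1\times\dots\times A_k),$$

regarded as a space over $X$ through $e_0$. These are simplicial functors. The unit and compositions of $L$ give natural transformations between their composites, and these satisfy the operad axioms. Extend them to twisted complexes and define

$$\mathcal K(k)=[P,L_k(P,\dots,P)].$$

This is a twisted sum of chain complexes indexed by $\mathrm{Crit}(f)^{k+1}$. For $a\in\mathcal K(k)$ and $b\in\mathcal K(l)$, let $a\circ_ib$ be, with the Koszul sign, the composite

$$P\xrightarrow{a}L_k(P,\dots,P)\xrightarrow{b}L_k(P,\dots,L_l(P,\dots,P),\dots,P)\to L_{k+l-1}(P,\dots,P).$$

By naturality and the axioms for $L$, this is a strictly unital non-symmetric dg operad.

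Applying $\epsilon$ to all inputs gives $r_k:\mathcal K(k)\to M(L_k)$. Let $V$ be a fibre of $e_0$. The corresponding fibre complex of $L_k(P,\dots,P)$ is $N(e_1^*P\otimes\dots\otimes e_k^*P)$, formed over $V$. By Lemma 2.1(a) and (F3), it maps quasi-isomorphically to $N(V)$. So $r_k$ is a quasi-isomorphism by Lemma 2.1(b), and $\Psi r_k$ gives $H_*\mathcal K(k)\cong H_{*+n}(L_k)$.

For cycles $a$ and $b$, apply Lemma 4.1 to the fibration $e_i:L_k\to X$, the cycle $r_lb$, and

$$\tilde c=\big(L_k(\epsilon,\dots,1,\dots,\epsilon)\,a\big)_*u.$$

It shows that $\circ_i$ induces, up to sign, the intersection product followed by composition in $L$. ∎

If $L$ is concentrated in arity one, then $\mathcal K(1)$ is a unital dg algebra. Taking $L_1$ to be a fibrewise monoid gives a model of the Gruher–Salvatore product. Taking $L_1$ to be the space of paths with endpoints in $X$, inside an ambient space, gives a model of the path product.

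### Proof of Theorem C(2)

We use the $A_\infty$ Deligne theorem in the following form. Let $\mathcal K$ be a non-symmetric dg operad with a map from $A_\infty$, given by elements $\mu=(\mu_2,\mu_3,\dots)$. Its Hochschild complex is

$$\mathcal H=\Big(\prod_{k\ge0}\mathcal K(k)[-k],\ d+[\mu,-]\Big).$$

The Kontsevich–Soibelman minimal operad $\mathcal M$ acts on $\mathcal H$, and its suboperad $A_\infty$ acts by the braces $\mu\{a_1,\dots,a_k\}$. The formulas are those of [KS]. They have integer coefficients and use only operadic compositions, so they apply to any such $\mathcal K$ (cf. [W, Theorem A]). The operad $\mathcal M$ is a chain model of the little discs over $\mathbb Z$ [KSch, Main Theorem].

*Step 1: marked loops.* Let $L_k$ be the space of loops with $k$ ordered marked times, which may coincide. Let $e_0$ evaluate at the base point and $e_i$ at the $i$-th marked time. Composition inserts one loop into another at a marked time. Then $L_0=LX$ and $\mathcal K(0)=M(LX)$.

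Loops of length zero give natural maps $A_1\times_X\dots\times_XA_k\to L_k(A_1,\dots,A_k)$, and hence an operad map $\mathcal N_P\to\mathcal K$. Let $\mu$ be the composite

$$A_\infty\to\mathcal O_\Xi\to\mathcal N_P\to\mathcal K.$$

Inserting loops into a loop of length zero concatenates them. So $\mu_k(a_1,\dots,a_k)$, for $a_i\in\mathcal K(0)$, is exactly the operation $m_k$ given by (5). The projection $\pi:\mathcal H\to M(LX)$ is therefore a strict $A_\infty$-morphism.

*Step 2: $\pi$ is a chain homotopy equivalence.* Let $\eta\in\mathcal K(0)$ be the image of $\epsilon\in\mathcal N_P(0)$. The map $a\mapsto a(\eta,\dots,\eta)$ is $r_k$ followed by forgetting the marked times. The forgetful map $L_k\to LX$ is a fibre homotopy equivalence, so this identifies $H_*\mathcal K(k)$ with $H_*\mathcal K(0)$.

Up to sign, the part of the differential from arity $k$ to arity $k+1$ is the alternating sum of the $k+2$ maps

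$$a\mapsto\mu_2\circ_2a,\qquad a\mapsto a\circ_i\mu_2\ \ (1\le i\le k),\qquad a\mapsto\mu_2\circ_1a.$$

We have $\mu_2(\eta,\eta)=\eta$. By Lemma 2.1(c), both $\mu_2\circ_i\eta$ are homologous to the identity. So under our identifications each of these maps induces the identity on homology. For odd $k$, their alternating sum is a quasi-isomorphism.

Group the factors of $\ker\pi$ into the pairs of arities $(1,2),(3,4),\dots$. Each diagonal block is a bounded-below acyclic complex of free abelian groups, so it is contractible. Let $h_0$ be the product of contractions of the blocks. Then $dh_0+h_0d=1+\nu$, where $\nu$ strictly raises the block number. On the product, $1+\nu$ is invertible, and $h_0(1+\nu)^{-1}$ contracts $\ker\pi$. Since $\pi$ is degreewise split, it is a homotopy equivalence.

*Step 3: relative transfer.* Attach cells to $A_\infty$ to obtain an operad $\mathcal R$ with a surjective quasi-isomorphism $\mathcal R\to\mathcal M$ extending the inclusion. The mapping path object of $\pi$ is

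$$Z=\mathcal H\times_{M(LX)}\big(M(LX)\otimes N^*(\Delta^1)\big),$$

where $N^*(\Delta^1)$ is the dg algebra of normalised cochains on the simplicial interval. So $Z$ is an $A_\infty$-algebra, and both projections are strict morphisms.

This gives a map $A_\infty\to\mathcal D$, where $\mathcal D$ is the operad of Lemma 5.1 for multilinear maps. The map $\mathcal D\to\mathrm{End}_{\mathcal H}$ is a surjective quasi-isomorphism. Hence the action of $\mathcal R$ on $\mathcal H$ lifts to $\mathcal D$, relative to $A_\infty$. Projecting to $\mathrm{End}_{M(LX)}$ gives the required extension. The same lifting argument, applied to the span of §5.5, extends the structure on $C(LX)$. ∎

## 8. Sharpness

Take $E=X$ and let $\mathcal A$ be the commutative operad. Theorems A and B make the ordinary integral Morse complex an $E_\infty$-algebra equivalent to the cochains of $X$. It therefore computes the Steenrod squares.

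On $S^d$ with two critical points, $\mathrm{Sq}^0$ comes from a binary operation of degree $d$. If $x$ is the minimum, this operation sends $x\otimes x$ to an odd multiple of $x$. So both bounds in (3) are attained for every $d\ge1$.

This structure is strictly finer than the underlying $A_\infty$-structure. Compare $S^4\times S^6$ with the sphere bundle of $H\oplus\mathbb R^3$ over $S^4$, where $H$ is the quaternionic Hopf bundle. Their cohomology rings are isomorphic and torsion-free. In a strictly unital minimal model, $m_k$ for $k\ge3$ takes values in degrees at least $3k+2>10$, so it vanishes. The two $A_\infty$-algebras are therefore equivalent. But $\mathrm{Sq}^4:H^6\to H^{10}$ is zero for the product and non-zero for the bundle, since $w_4(H)\ne0$.

## References

[BC] J.-F. Barraud, O. Cornea, *Lagrangian intersections and the Serre spectral sequence*, Ann. of Math. 166 (2007).

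[BDHO] J.-F. Barraud, M. Damian, V. Humilière, A. Oancea, *Morse homology with DG coefficients*, arXiv:2308.06104.

[BK] A. Bondal, M. Kapranov, *Enhanced triangulated categories*, Mat. Sb. 181 (1990).

[BM] C. Berger, I. Moerdijk, *Axiomatic homotopy theory for operads*, Comment. Math. Helv. 78 (2003).

[BR] C. Brav, N. Rozenblyum, *The cyclic Deligne conjecture and Calabi–Yau structures*, arXiv:2305.10323.

[CR] J. Clivio, R. Riegel, *An $A_\infty$-algebra structure for enriched Morse complexes*, arXiv:2611.25890.

[F] C. Fourel, *Morse flow categories as exit path categories*, arXiv:2605.27112.

[GJ] P. Goerss, J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.

[GS] K. Gruher, P. Salvatore, *Generalized string topology operations*, arXiv:math/0602210.

[HS] V. Hinich, V. Schechtman, *On homotopy limit of homotopy algebras*, Lecture Notes in Math. 1289 (1987).

[I] K. Irie, *A chain level Batalin–Vilkovisky structure in string topology via de Rham chains*, arXiv:1404.0153.

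[KS] M. Kontsevich, Y. Soibelman, *Deformations of algebras over operads and Deligne's conjecture*, arXiv:math/0001151.

[KSch] R. Kaufmann, R. Schwell, *Associahedra, cyclohedra and a topological solution to the $A_\infty$-Deligne conjecture*, arXiv:0710.3967.

[L] F. Latour, *Existence de 1-formes fermées non singulières dans une classe de cohomologie de de Rham*, Publ. Math. IHÉS 80 (1994).

[LV] W. Lowen, M. Van den Bergh, *The $B_\infty$-structure on the derived endomorphism algebra of the unit in a monoidal category*, arXiv:1907.06026.

[Q] L. Qin, *On moduli spaces and CW structures arising from Morse theory on Hilbert manifolds*, J. Topol. Anal. 2 (2010).

[R] R. Riegel, *A chain-level model for Chas–Sullivan products in Morse homology with differential graded coefficients*, arXiv:2412.18264.

[R2] R. Riegel, *The path-product in Morse homology with differential graded coefficients*, arXiv:2508.09583.

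[Ro] A. Royer, *Generalized string topology and derived Koszul duality*, arXiv:1306.6708.

[W] B. Ward, *Maurer–Cartan elements and cyclic operads*, arXiv:1409.5709.
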